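\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Exact lifetime of genuine multipartite entanglement for accelerated Unruh-DeWitt detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loss of multipartite entanglement under acceleration was recently reported to depend on the topology of the shared state. Here we determine exactly how long genuine multipartite entanglement can survive, optimized over all states, when $m$ weakly coupled Unruh-DeWitt detectors of a network accelerate through independent fields. The accelerations, gaps and couplings may all differ, and they enter only through one explicit number $\Theta$. If at least one party is inertial and $\Theta\ge1$, every initial state becomes biseparable. If $\Theta<1$, a star network of Bell pairs remains genuinely entangled, as does almost every pure state of at least $2m+1$ qubits. When all detectors accelerate, the same threshold holds up to exponentially small corrections. For $m=1$ the lifetime is the same for all genuinely entangled pure states and all choices of the accelerated node. For $m\ge2$ topology matters: a hub with $g$ equal GHZ branches reaches a fraction $g\ln(1+1/g)$ of the optimal lifetime at large $m$. We also show that the reported revival of the one-tangle does not occur in the trace-preserving evolution.
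\end{abstract}

\maketitle

\section{Introduction}

Entanglement shared by many parties underlies quantum networks, distributed computation and quantum sensing \cite{Horodecki,GuhneToth}. Its strongest form is genuine multipartite entanglement (GME), which cannot be obtained by mixing states that factorize across some bipartition. It is hard to decide whether a noisy state has GME, because all such mixtures must be excluded at once. Exact noise thresholds are therefore known mainly for special inputs such as GHZ states \cite{Seevinck,Rafsanjani}. The robustness of other few-qubit states has been compared numerically \cite{Ali}, and sufficient conditions for a channel to destroy GME have been derived \cite{Filippov13}. For star networks, in which a hub shares a noisy Bell pair with each outer node, Contreras-Tejada, Palazuelos and de Vicente proved that GME is lost once there are enough links \cite{Contreras}. Their necessary and sufficient conditions leave a gap already for two links.

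In relativistic quantum information the noise comes from the motion itself, through the Unruh effect \cite{Unruh,Fuentes,Alsing,Landulfo}. Recent studies have treated cluster and Dicke states of Unruh-DeWitt detectors \cite{Li,WuDicke,Huang}. Wu \emph{et al.} \cite{Wu} considered the asymmetric three-qubit Star state with one accelerated detector. In first-order perturbation theory they found that the one-tangle revives when a peripheral qubit accelerates, and that the residual tripartite entanglement depends on the accelerated node. For two qubits the optimal lifetime is understood. With one noisy qubit it is the same for all entangled pure states \cite{Konrad}, and it has been evaluated for an accelerated detector in Ref.~\cite{Monem}. With two noisy qubits it was found in Ref.~\cite{Filippov18}. The corresponding question for a network has, to our knowledge, remained open: How long can the best topology preserve GME under acceleration, and when does the choice of topology change the lifetime?

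We answer this question for any number of accelerated detectors with arbitrary, unequal accelerations. We construct a biseparable decomposition valid for every input and an entanglement witness that matches it exactly. The result is a closed formula for the optimal lifetime, which is attained by star networks of Bell pairs and by generic states of sufficiently many qubits. The formula covers both the thermalizing master equation and the first-order map of Ref.~\cite{Wu}. It shows that the lifetime of GME is independent of topology for one accelerated detector, and it gives the exact dependence on topology for a family of networks with two or more.

The paper proceeds as follows. Section II describes the evolution of the detectors and reduces it to a normal form. Section III treats the one-tangle, derives the threshold for GME, and discusses the role of topology. Section IV contains the conclusions. Two further configurations are derived in the Appendices.

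\section{Evolution of the detector network under relativistic motion}

We consider $N$ parties. Parties $1,\dots,m$ each carry a two-level Unruh-DeWitt detector, with ground state $|0\rangle$ and excited state $|1\rangle$, and undergo uniform acceleration. The other parties are inertial, hold arbitrary finite-dimensional systems, and do not interact with any field. Each accelerated detector couples to its own massless scalar field in the Minkowski vacuum, as in Ref.~\cite{Huang}, so that the evolution is a product of single-detector maps. We set $c=\hbar=k_B=1$.

For a detector with gap $\Omega$ and proper acceleration $a>0$, let $q=e^{-2\pi\Omega/a}$. In the weak-coupling limit its interaction-picture state obeys \cite{Davies,Benatti}
\begin{equation}\label{master}
\frac{d\rho}{d\tau}=\frac{\gamma}{1-q}\Big(\cD[\sigma_-]\rho+q\,\cD[\sigma_+]\rho\Big),
\qquad \cD[L]\rho=L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}.
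\end{equation}
Here $\tau$ is the proper time, $\gamma$ is the spontaneous emission rate, and $\sigma_-=\sigma_+^\dagger=|0\rangle\langle1|$. The solution is a map $\Lambda$ of the form
\begin{equation}\label{covariant}
\Lambda(\rho)_{kk}=\sum_{l=0}^1T_{kl}\,\rho_{ll},\qquad \Lambda(\rho)_{01}=\eta\,\rho_{01}.
\end{equation}
With $\Gamma=\gamma\coth(\pi\Omega/a)$, its coefficients are
\begin{equation}
\eta=e^{-\Gamma\tau/2},\qquad T_{01}=1-T_{11}=\frac{1-\eta^2}{1+q},\qquad T_{10}=1-T_{00}=qT_{01}.
\end{equation}
Reference~\cite{Wu} instead truncates the detector-field state at first order. Tracing out the field then gives
\begin{equation}\label{first}
\Lambda^{(1)}(\rho)=\rho+\frac{\nu^2}{1-q}\big(\sigma_-\rho\,\sigma_++q\,\sigma_+\rho\,\sigma_-\big),
\end{equation}
followed by normalization of the total state. The effective coupling $\nu^2$ corresponds to $\gamma\tau$. This map also has the form (\ref{covariant}), with $T_{00}=T_{11}=\eta=1$.

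Invertible local filters do not change whether a state has GME. We use them to bring $\Lambda$ to its Sinkhorn normal form, following the method developed for two qubits in Ref.~\cite{Filippov18}. Let $X,Y,Z$ be the Pauli matrices, let $\cI$ be the identity map, and define
\begin{equation}
\cP=\cI+f\cF+z\cZ,\qquad \cF(\rho)=\tfrac12(X\rho X+Y\rho Y),\qquad \cZ(\rho)=Z\rho Z,
\end{equation}
with
\begin{equation}\label{fz}
f=\frac{2\sqrt{T_{01}T_{10}}}{\sqrt{T_{00}T_{11}}+\eta},\qquad
z=\frac{\sqrt{T_{00}T_{11}}-\eta}{\sqrt{T_{00}T_{11}}+\eta}.
\end{equation}
The map $\cP$ has the form (\ref{covariant}) with $T'_{00}=T'_{11}=1+z$, $T'_{01}=T'_{10}=f$ and $\eta'=1-z$. By Eq.~(\ref{fz}), the matrix with positive entries $T_{kl}/T'_{kl}$ has zero determinant. It therefore equals $\alpha_k\beta_l$ with $\alpha_k,\beta_l>0$, and Eq.~(\ref{fz}) also gives $\sqrt{\alpha_0\alpha_1\beta_0\beta_1}=\eta/\eta'$. Hence
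\begin{equation}\label{normal}
\Lambda(\rho)=D\,\cP(D'\rho D')\,D,\qquad
D=\operatorname{diag}(\sqrt{\alpha_0},\sqrt{\alpha_1}),\quad D'=\operatorname{diag}(\sqrt{\beta_0},\sqrt{\beta_1}).
\end{equation}

For the master equation $T_{00}T_{11}=\eta^2+T_{01}T_{10}$, and Eq.~(\ref{fz}) becomes
\begin{equation}\label{r}
f=2r,\qquad z=r^2,\qquad \frac{2r}{1-r^2}=\frac{\sinh(\Gamma\tau/2)}{\cosh(\pi\Omega/a)},\qquad 0<r<1.
\end{equation}
For the first-order map,
\begin{equation}\label{ffirst}
f=\frac{\nu^2\sqrt q}{1-q},\qquad z=0.
\end{equation}
Both cases satisfy
\begin{equation}\label{adm}
f>0,\qquad 0\le z\le\min\{1,f^2/4\},
\end{equation}
which implies $z\le f/2$. Our threshold theorems require only Eqs.~(\ref{normal}) and (\ref{adm}), so they hold in both descriptions. From now on a subscript $i$ labels the detector.

\section{Quantum entanglement of the detector network in relativistic motion}

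\subsection{One-tangle under relativistic motion}

The one-tangle of a party is $\|\rho^{T}\|_1-1$, where $T$ is the partial transpose on that party. It cannot increase under trace-preserving local operations \cite{Vidal}. We show that, for the evolution (\ref{master}), raising the acceleration is such an operation.

Fix $s=\gamma\tau$ and put $x=\coth(\pi\Omega/a)>1$, which increases with $a$. The map $\Lambda$ multiplies $\rho_{01}$ by $e^{-xs/2}$. It sends $v=\rho_{00}-\rho_{11}$ to $v_x=e^{-xs}v+(1-e^{-xs})/x$. Differentiation gives
\begin{equation}
\partial_xv_x=-sv_x+\mu,\qquad \mu=\frac sx-\frac{1-e^{-xs}}{x^2},\qquad 0\le\mu\le s.
\end{equation}
Consequently
\begin{equation}
\partial_x\Lambda=\Big(\frac{s+\mu}{2}\,\cD[\sigma_-]+\frac{s-\mu}{2}\,\cD[\sigma_+]\Big)\circ\Lambda .
\end{equation}
This is a Lindblad equation in $x$ with nonnegative rates. The channel at a larger acceleration is thus the channel at a smaller acceleration followed by another local channel. For every input state, every one-tangle and every other entanglement monotone is nonincreasing in each $a_i$.

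The revival reported in Ref.~\cite{Wu} is therefore a property of the truncated map (\ref{first}). That map omits the anticommutator terms of Eq.~(\ref{master}), and its expansion parameter $\nu^2/(1-q)$ diverges as $q\to1$. In this limit it becomes proportional to $\cF$, which flips the detector with certainty, whereas Eq.~(\ref{master}) randomizes it.

\subsection{Genuine multipartite entanglement under relativistic motion}

A state is biseparable if it is a mixture of pure states, each of which is a product across some bipartition of the parties. Otherwise it has GME. We work directly with this definition and allow unnormalized states.

Number the accelerated detectors so that $z_1/f_1\le\dots\le z_m/f_m$, and define the \emph{thermal load}
\begin{equation}\label{load}
\Theta=\sum_{j=1}^m b_j\prod_{i<j}(1+z_i),\qquad b_j=f_j+z_j .
\end{equation}
For a pure input $|\psi\rangle$, let $K$ be the support of the reduced state of the inertial parties. We use two conditions:
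\begin{itemize}
\item[(C1)] $\dim K=2^m$.
\item[(C2)] $K$ contains no subspace $K_1\otimes K_2$ of dimension at least two, where $K_1$ and $K_2$ belong to the two sides of a bipartition of the inertial parties.
\end{itemize}
Condition (C2) is empty if there is only one inertial party.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $N>m\ge1$.}

\emph{(i) If $\Theta\ge1$, the output is biseparable for every input state, pure or mixed.}

\emph{(ii) If $\Theta<1$, the output has GME for every pure input satisfying (C1) and (C2).}

\emph{(iii) Conditions (C1) and (C2) hold for the star network in which one inertial hub shares a Bell pair with each accelerated detector. They hold for every pure state with GME if $m=1$. They hold for Haar-almost every pure state of $N\ge2m+1$ qubits.}
\medskip

\noindent\emph{Proof of (i).} For a set $S$ of accelerated detectors write $f_S=\prod_{i\in S}f_i$ and $\cF_S=\prod_{i\in S}\cF_i$, and similarly for other symbols. Let $\cP=\bigotimes_i\cP_i$.

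A measure-and-prepare map is entanglement breaking (EB) \cite{HSR}. Let $\cC$ be the cone generated by tensor products of an EB map on a nonempty set $S$ with a completely positive map on the other detectors, where $S$ is not the set of all $N$ parties. Each generator has outputs separable across $S$ and its complement. By Eq.~(\ref{normal}), it suffices to show that $\cP\in\cC$.

We first construct EB maps on $S$. For each $i\in S$ choose $(U_i,V_i)=(X_i,Y_i)$ or $(Y_i,X_i)$. The strings $U_A$, with $A\subseteq S$ of even size, form a commuting group of order $2^{|S|-1}$. Up to phases, adjoining $Z_S$ adds the strings $V_AZ_{S\setminus A}$ with $|A|$ even. Adjoining instead $U_jZ_S$, for some $j\in S$, adds those with $|A|$ odd. Either choice gives a maximal commuting Pauli group on $S$. The sum of $E\rho E^\dagger$ over such a group is proportional to complete dephasing in its joint eigenbasis, so it is EB. Averaging over the choices of $(U_i,V_i)$ shows that
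\begin{equation}\label{M}
\cM^{\rm e}_S=\sum_{|A|\,\rm even}\cF_A+\sum_{|A|\,\rm even}\cF_A\cZ_{S\setminus A},\qquad
\cM^{\rm o}_S=\sum_{|A|\,\rm even}\cF_A+\sum_{|A|\,\rm odd}\cF_A\cZ_{S\setminus A}
\end{equation}
are EB on $S$. The sums run over $A\subseteq S$ and include $\cF_\emptyset=\cI$.

For one qubit these maps are $\cI+\cZ$ and $\cI+\cF$. The map $\cF$ is EB too, since it measures $Z$ and prepares the flipped state. Using $\cZ\circ\cF=\cF$, we see that
\begin{equation}
\cE_i=f_i\cF_i+z_i\cZ_i=(f_i-z_i)\cF_i+z_i\,\cZ_i\circ(\cI+\cF_i)
\end{equation}
is EB. Hence $\cP-\cI=\sum_{S\ne\emptyset}\cE_S\in\cC$. By convexity, it is now enough to find a number $\beta\ge1$ with
\begin{equation}\label{goal}
\cP+(\beta-1)\,\cI\in\cC .
\end{equation}

Suppose first that $\sum_ib_i\ge1$. Then $\beta=\sum_ib_i$ works, because
\begin{equation}\label{easy}
\cP+(\beta-1)\,\cI=\sum_i\big[f_i(\cI+\cF_i)+z_i(\cI+\cZ_i)\big]+\sum_{|S|\ge2}\cE_S .
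\end{equation}
This step adapts the argument of Ref.~\cite{Contreras} for tree networks. It uses only cuts that separate one detector from the rest, and is not tight in general.

Suppose now that $\sum_ib_i<1$. Equation~(\ref{adm}) gives $z_i\le f_i/4$ and $\prod_i(1+z_i)\le e^{1/4}<2$. Define
\begin{equation}
\cK=\sum_{S\ne\emptyset}\big(z_S\,\cM^{\rm e}_S+c_S\,\cM^{\rm o}_S\big)\in\cC,\qquad
c_S=\min_{j\in S}f_j\,z_{S\setminus\{j\}} .
\end{equation}
With our numbering the minimum is attained at $j=\max S$, so $\sum_{S\ne\emptyset}(z_S+c_S)=\Theta$. We compare $\cK$ term by term with
\begin{equation}
\cP=\sum_{A\cap C=\emptyset}f_Az_C\,\cF_A\cZ_C .
\end{equation}
The coefficient of $\cF_A\cZ_C$ in $\cK$ is as follows.
\begin{itemize}
\item For $A=C=\emptyset$ it is $\Theta$.
\item For $A=\emptyset$ and $C\ne\emptyset$ it is $z_C$, exactly as in $\cP$.
\item For $|A|$ odd it is $c_{A\cup C}\le f_Az_C$, as seen by choosing $j\in A$ and using $z_i\le f_i$.
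\item For $|A|\ge2$ even and $C\ne\emptyset$ it is $z_Az_C\le f_Az_C$.
\item For $|A|\ge2$ even and $C=\emptyset$ it is
\begin{equation}\label{capacity}
z_A+\sum_{S\supseteq A}(z_S+c_S)\le z_A+(z_A+c_A)\prod_{i\notin A}(1+z_i)\le\frac{11}{16}f_A .
\end{equation}
Here we used $c_S\le c_Az_{S\setminus A}$, $z_A\le f_A/16$ and $c_A\le f_A/4$.
\end{itemize}
Thus $\cP+(\Theta-1)\cI-\cK$ is a nonnegative combination of maps $\cF_A\cZ_C$ with $A\ne\emptyset$. Each of these contains an EB factor $\cF_i$ and lies in $\cC$. This proves Eq.~(\ref{goal}) with $\beta=\Theta$. \hfill$\square$

\medskip\noindent\emph{Proof of (ii).} We first show that the inertial parties can be merged. The output is supported on $\mathbb C^{2^m}\otimes K$, and so is every vector in a decomposition of it. Suppose such a vector is a product across a cut that separates some inertial parties from others. Its support on the inertial parties then has the form $K_1\otimes K_2\subseteq K$. By (C2) this space is one-dimensional, so the vector is also a product across the cut between accelerated and inertial parties. Therefore, \emph{under (C2), the output has GME if and only if it has GME when all inertial parties are treated as a single hub.}

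Let $|\Phi\rangle$ be the star network of $m$ Bell pairs. By (C1), the filtered input $(\bigotimes_iD'_i)|\psi\rangle$ is obtained from $|\Phi\rangle$ by an invertible linear map from the hub space onto $K$. This map and the output filters $D_i$ preserve GME. It remains to prove that $\cP(|\Phi\rangle\langle\Phi|)$ has GME.

The witness rests on the following inequality. For a set of qubits $S$, any $j\in S$, and any vectors $\varphi,\xi$ on $S$,
\begin{equation}\label{ineq}
\sum_{C\subseteq S\setminus\{j\}}\ \sum_{P=X,Y,Z}\big|\langle\varphi|Z_CP_j|\xi\rangle\big|^2\ge|\langle\varphi|\xi\rangle|^2 .
\end{equation}
To prove it, expand $\varphi=\sum_y|y\rangle\otimes\varphi_y$ and $\xi=\sum_y|y\rangle\otimes\xi_y$ in the computational basis of $S\setminus\{j\}$. By Parseval's identity, the left side equals $2^{|S|-1}\sum_y\sum_P|\langle\varphi_y|P|\xi_y\rangle|^2$. For one qubit,
\begin{equation}
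\sum_P|\langle\varphi_y|P|\xi_y\rangle|^2=2\|\varphi_y\|^2\|\xi_y\|^2-|\langle\varphi_y|\xi_y\rangle|^2\ge|\langle\varphi_y|\xi_y\rangle|^2 .
\end{equation}
The Cauchy-Schwarz inequality over the $2^{|S|-1}$ values of $y$ then gives Eq.~(\ref{ineq}).

Let $\cG$ be the set of strings $Z_CP_j$ with $1\le j\le m$, $C\subseteq\{1,\dots,j-1\}$ and $P\in\{X,Y,Z\}$. Define
\begin{equation}\label{W}
W=\sum_{E\in\cG}E|\Phi\rangle\langle\Phi|E^\dagger-|\Phi\rangle\langle\Phi| .
\end{equation}
In any bipartition, the side without the hub is a nonempty set $S$ of accelerated detectors. For a product vector $\varphi\otimes\chi$ across this cut, apply Eq.~(\ref{ineq}) with $j=\max S$ and with $\xi$ the partial inner product $\langle\chi|\Phi\rangle$. All strings that appear belong to $\cG$, so the expectation value of $W$ is nonnegative. Hence $W$ is nonnegative on all biseparable states.

Write $\cP(\rho)=\sum_Ew(E)E\rho E^\dagger$. The weight $w(E)$ of a Pauli string is a product of factors $1$, $f_i/2$, $f_i/2$, $z_i$ for $I,X,Y,Z$ at site $i$. The vectors $E|\Phi\rangle$ are orthonormal, so
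\begin{equation}
\tr\big[W\,\cP(|\Phi\rangle\langle\Phi|)\big]=\sum_{E\in\cG}w(E)-1=\Theta-1<0 .
\end{equation}
\hfill$\square$

\medskip\noindent\emph{Proof of (iii).} The statement for the star network is immediate. If $m=1$ and $|\psi\rangle$ has GME, then $\dim K=2$. A violation of (C2) would mean $K=K_1\otimes K_2$ with one factor one-dimensional. Then $|\psi\rangle$ would factorize, which is excluded.

For a Haar-random state of $N\ge2m+1$ qubits, (C1) holds almost surely. The space $K$ is then uniformly distributed among the $2^m$-dimensional subspaces of $\mathbb C^d$, with $d=2^{N-m}\ge2^{m+1}$. We count dimensions, as is customary for entangled subspaces \cite{Partha}. If (C2) fails, $K$ contains a plane $K_1\otimes K_2$ with $\dim K_1=2$ and $\dim K_2=1$, for some ordered bipartition with local dimensions $d_1,d_2\ge2$. These planes form a projective variety of dimension $2(d_1-2)+(d_2-1)$. Containing a given plane is a condition of codimension $2(d-2^m)\ge d=d_1d_2$ on $K$. Since
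\begin{equation}
d_1d_2-2(d_1-2)-(d_2-1)=(d_1-1)(d_2-2)+3>0,
\end{equation}
the exceptional subspaces lie in finitely many proper subvarieties and have measure zero. \hfill$\square$
\medskip

Theorem 1 gives the optimal lifetime in closed form. For identical detectors obeying Eq.~(\ref{master}), the load is $\Theta=(2+r)[(1+r^2)^m-1]/r$. Let $r_m$ be the unique positive solution of $\Theta=1$, that is, of
\begin{equation}\label{rm}
(1+r_m^2)^m=\frac{2(1+r_m)}{2+r_m}.
\end{equation}
No state retains GME at or beyond the proper time
\begin{equation}\label{tau}
\tau_m=\frac{2}{\gamma}\tanh\Big(\frac{\pi\Omega}{a}\Big)\,
\operatorname{arsinh}\Big[\frac{2r_m}{1-r_m^2}\cosh\frac{\pi\Omega}{a}\Big],
\end{equation}
and all states in Theorem 1(iii) retain it at every earlier time. For $m=1$ we have $r_1=\sqrt2-1$, and Eq.~(\ref{tau}) reduces to the two-party death time of Ref.~\cite{Monem}. For large $m$ we have $2mr_m\to1$, so at fixed acceleration
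\begin{equation}\label{asym}
\tau_m\simeq\frac{2\sinh(\pi\Omega/a)}{\gamma\,m}.
\end{equation}
Neither the choice of input state nor the addition of inertial parties can avoid this $1/m$ decay. For the first-order map (\ref{first}), the optimal condition for GME takes the additive form
\begin{equation}\label{additive}
\sum_{i=1}^m\frac{\nu_i^2\sqrt{q_i}}{1-q_i}<1 .
\end{equation}

The decomposition also closes the gap for the two-link star network of Ref.~\cite{Contreras}. That work showed biseparability for isotropic qubit links of visibility $p\le(1+2\sqrt2)/7$, and GME for $p>1/\sqrt3$. Such links have $z=(1-p)/(1+3p)$ and $f=2z$. The proof of (i) uses Eq.~(\ref{adm}) only to obtain $z\le f$ and to bound the left side of Eq.~(\ref{capacity}) by $f_A$. For $m=2$ that left side is $2z^2+fz=f^2$, so the proof still applies. The condition $\Theta=3z(2+z)\ge1$ is equivalent to $p\le1/\sqrt3$, which is therefore the exact threshold.

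\subsection{Entanglement topology under relativistic motion}

With one accelerated detector, Theorem 1 applies to every pure state with GME. The output has GME exactly when $f+z<1$, whatever the state and whichever node accelerates. This includes the Star state $\frac12(|000\rangle+|100\rangle+|101\rangle+|111\rangle)$. In the model of Ref.~\cite{Wu}, its GME vanishes at $\nu^2\sqrt q=1-q$ for both the central and the peripheral qubits. For the coupling $\nu^2=0.04$ used there, this is $q\approx0.961$. The node dependence found in that work concerns the value of a particular entanglement measure, and does not extend to the survival of GME.

With two or more accelerated detectors the situation changes. Consider an inertial hub that shares $g$ separate GHZ states with the accelerated detectors. Branch $\alpha$ consists of one hub qubit and $n_\alpha\ge1$ detectors, with $\sum_\alpha n_\alpha=m$. This family ranges from a single GHZ state ($g=1$) to the star network of Bell pairs ($g=m$). For identical detectors with parameters $(f,z)$, define
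\begin{equation}\label{eff}
f^{(n)}=\frac{(1+z+f)^n-(1+z)^n}{h_n},\qquad
z^{(n)}=\frac{(1+z)^n-(1-z)^n}{2h_n},
\end{equation}
where $h_n=\frac12[(1+z)^n+(1-z)^n]$. In Appendix A we prove the following.

\medskip\noindent\textbf{Theorem 2.} \emph{The output of this network has GME if and only if the load (\ref{load}) of $g$ effective detectors with parameters $(f^{(n_\alpha)},z^{(n_\alpha)})$ is less than one.}
\medskip

For $g=1$ this is the known GHZ criterion \cite{Seevinck,Rafsanjani}. Now take $g$ equal branches obeying Eq.~(\ref{master}), and let $m\to\infty$ with $g$ and $y=2mr$ fixed. Then $f^{(m/g)}\to e^{y/g}-1$ and $z^{(m/g)}\to0$, so the load tends to $g(e^{y/g}-1)$. This limit is strictly increasing in $y$, and GME cannot reappear under the local evolution (\ref{master}). The threshold value of $y$ therefore tends to $g\ln(1+1/g)$. Since $\tau$ is proportional to $r$ for small $r$, the lifetime $\tau_{m,g}$ of this network satisfies
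\begin{equation}\label{ratio}
\lim_{m\to\infty}\frac{\tau_{m,g}}{\tau_m}=g\ln\Big(1+\frac1g\Big).
\end{equation}
The ratio is $\ln2$ for a GHZ state and increases to one with the number of branches.

Within a single state, the lifetime can also depend on which nodes accelerate. Let the hub share Bell pairs with $m$ detectors and one GHZ state with $m$ others, and accelerate only one of the two groups. The inertial group and the hub share a fixed pure state that is entangled across every cut between them. Hence (C2) holds, and these parties may be merged. Accelerating the first group gives the lifetime $\tau_m$, and accelerating the second gives $\tau_{m,1}$. For $m=2$ the two thresholds solve
\begin{equation}
(2r+r^2)(2+r^2)=1\qquad\text{and}\qquad(1+r)^4=2(1+r^4),
\end{equation}
which give $r\approx0.220$ and $r\approx0.190$. Two is thus the smallest number of accelerated detectors for which topology affects the lifetime of GME in a pure input.

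Finally, the inertial parties are not essential. In Appendix B we prove the following statement, which includes the case in which every detector accelerates.

\medskip\noindent\textbf{Theorem 3.} \emph{Consider $N\ge16$ qubits, of which $m\le N$ accelerate. If $\Theta\ge1+N^{-N}$, every input has a biseparable output. If $\Theta\le1-7\cdot2^{-\lfloor N/16\rfloor}$, some locally filtered graph state has an output with GME.}
\medskip

For identical detectors obeying Eq.~(\ref{master}), $\Theta/r$ increases with $r$. The optimal threshold for $r$ therefore lies between $(1-7\cdot2^{-\lfloor N/16\rfloor})\,r_m$ and $(1+N^{-N})\,r_m$. In particular, Eq.~(\ref{asym}) is also the optimal lifetime of a large, fully accelerated network.

\section{Conclusions}

We have determined the optimal lifetime of genuine multipartite entanglement in a network of accelerated Unruh-DeWitt detectors. It is set by the condition $\Theta=1$, where the thermal load $\Theta$ collects the accelerations, gaps and couplings of all detectors. Star networks of Bell pairs and generic states of at least $2m+1$ qubits attain this limit exactly. For fully accelerated networks it is correct up to exponentially small terms.

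These results specify the role of topology raised in Ref.~\cite{Wu}. One accelerated detector destroys the GME of all pure states at the same moment, and the trace-preserving evolution permits no revival. With more accelerated detectors the lifetime depends on the structure of the state and on the accelerated nodes, as Theorem 2 describes exactly for GHZ branches. Our analysis assumes weak coupling and independent fields. Nearby detectors that share one field can also become entangled through it, and their optimal lifetime remains to be found.

\appendix

\section{Derivations for the GHZ-branch scenario}

Here we prove Theorem 2. On a GHZ state, a diagonal filter on any detector acts in the same way as that filter on the hub qubit. By Eq.~(\ref{normal}) we may therefore replace each $\Lambda$ by $\cP$.

For a branch with $n$ detectors, let $G_\pm$ project onto $(|0\cdots0\rangle\pm|1\cdots1\rangle)/\sqrt2$. For nonempty $A$, the state $\cF_A(G_+)$ is an equal mixture of two complementary bit strings. These are obtained from $0\cdots0$ and $1\cdots1$ by flipping the detectors in $A$. This state is invariant under every $\cZ_i$ and orthogonal to $G_\pm$. Expanding $\cP^{\otimes n}$ gives
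\begin{equation}\label{branch}
\frac{\cP^{\otimes n}(G_+)}{h_n}=\sum_{A\ne\emptyset}\pi_A\Big[G_++z^{(n)}G_-+f^{(n)}\cF_A(G_+)\Big],
\end{equation}
where $\pi_A\propto f^{|A|}(1+z)^{n-|A|}$ is a probability distribution.

The effective parameters satisfy Eq.~(\ref{adm}). Indeed, $z^{(n)}\le1$, and
\begin{equation}
h_nz^{(n)}\le nz(1+z)^{n-1},\qquad h_nf^{(n)}\ge nf(1+z)^{n-1},\qquad h_n\le(1+z)^{n-1}.
\end{equation}
These bounds give $z^{(n)}/f^{(n)}\le z/f\le f/4\le f^{(n)}/4$. Denote the load of the effective detectors by $\Theta_{\rm eff}$, and number the branches as required in Eq.~(\ref{load}).

Suppose $\Theta_{\rm eff}\ge1$. The bracket in Eq.~(\ref{branch}) is an encoded Bell pair with noise parameters $(f^{(n)},z^{(n)})$. The encoding $|k\rangle\mapsto|k\cdots k\rangle$ sends the outer qubit to the detectors in $A$, and the other qubit to the rest of the branch. The full output is thus a mixture, over $A_1,\dots,A_g$, of encoded star networks with $g$ links. Before encoding, each network is biseparable by Theorem 1(i). The encoding maps a product across the cut $S$ to a product across the cut $\bigcup_{\alpha\in S}A_\alpha$, so the output is biseparable.

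Suppose $\Theta_{\rm eff}<1$. Write $G_\alpha$ for $G_+$ on branch $\alpha$, and $Q_\alpha$ for $G_++G_-$ on that branch. Define
\begin{equation}
W'=\sum_{j=1}^g\Big(\bigotimes_{\alpha<j}Q_\alpha\Big)\otimes(I-G_j)\otimes\Big(\bigotimes_{\alpha>j}G_\alpha\Big)-\bigotimes_\alpha G_\alpha .
\end{equation}
Given a bipartition, let $j$ be the last branch that has a detector on the side without the hub. Keeping only the $j$th term of the sum and using $G_\alpha\le Q_\alpha$ gives
\begin{equation}
W'\ge\Big(\bigotimes_{\alpha<j}Q_\alpha\Big)\otimes(I-2G_j)\otimes\Big(\bigotimes_{\alpha>j}G_\alpha\Big).
\end{equation}
Each $Q_\alpha$ is a sum of two projectors onto fully product vectors, and the branches $\alpha>j$ lie entirely on the side of the hub. Contracting a product vector with these factors therefore leaves vectors on branch $j$ that are products across a nontrivial cut. On such vectors $I-2G_j$ is nonnegative, because the squared Schmidt coefficients of a GHZ state equal $1/2$. So $W'$ is nonnegative on biseparable states. By Eq.~(\ref{branch}), its value on the output is a positive multiple of $\Theta_{\rm eff}-1<0$. \hfill$\square$

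\section{Derivations for the fully accelerated scenario}

Here we prove Theorem 3. For $m<N$ the first statement follows from Theorem 1(i), so let $m=N$. If $\sum_ib_i\ge1$, Eq.~(\ref{easy}) applies unchanged. Otherwise, remove from $\cK$ the term with $S=\{1,\dots,N\}$, which is the only one not associated with a bipartition. This lowers the coefficient of $\cI$ by
\begin{equation}
b_N\prod_{i<N}z_i\le\prod_ib_i\le N^{-N},
\end{equation}
so the coefficient is still at least one. With $R=\{2,\dots,N\}$, the terms $z_1z_R\cZ_1\cZ_R$ and $f_1z_R\cF_1\cZ_R$ of $\cP$ are now unused. Their sum is $z_R\,\cE_1\cZ_R\in\cC$. All other comparisons remain valid, and Eq.~(\ref{goal}) follows.

For the second statement put $k=\lfloor N/16\rfloor$. The cut rank of a vertex set $S$ in a graph is the rank over $\mathbb F_2$ of the adjacency block between $S$ and its complement. For a graph state, the reduced state on $S$ is proportional to a projector whose rank is $2$ raised to this cut rank \cite{Hein}. We claim that some graph on $N$ vertices has the following two properties:
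\begin{itemize}
\item[(a)] Every $S$ with $|S|\le2k$ has cut rank $|S|$.
\item[(b)] Every $S$ with $2k<|S|\le N/2$ has cut rank at least $k$.
\end{itemize}
Choose the graph uniformly at random. A given $S$ violates (a) with probability at most $2^{2|S|-N}\le2^{-3N/4}$. There are at most $2^{0.55N}$ sets with $|S|\le N/8$, since the binary entropy of $1/8$ is below $0.55$. For (b), a block of rank less than $k$ factors through $\mathbb F_2^{k-1}$, so there are at most $2^{(k-1)N}$ such blocks. A given $S$ thus violates (b) with probability at most $2^{(k-1)N-2k(N-2k)}$. The total failure probability is at most $2^{-0.2N}+2^{-k(N-4k)}<1$, which proves the claim.

Let $|\psi\rangle$ be the corresponding graph state, and take $(\bigotimes_iD'^{-1}_i)|\psi\rangle$ as the input. By Eq.~(\ref{normal}), it suffices to show that $\cP(|\psi\rangle\langle\psi|)$ has GME. Inertial qubits, if present, are numbered last and have $f_i=z_i=0$. Let $\cG_k$ be the set of strings $Z_CP_j$ with $j\le N$ and $C\subseteq\{1,\dots,j-1\}$ that act nontrivially on at most $k$ qubits. Define
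\begin{equation}
W''=2^{-k}I+\sum_{E\in\cG_k}E|\psi\rangle\langle\psi|E^\dagger-|\psi\rangle\langle\psi| .
\end{equation}
If the smaller side of a cut has at most $k$ qubits, Eq.~(\ref{ineq}) shows that $W''$ is nonnegative on product vectors. For every other cut, (a) and (b) bound the squared overlap of $|\psi\rangle$ with a product unit vector by $2^{-k}$. Hence $W''$ is nonnegative on all biseparable states.

Write $|E|$ for the number of qubits on which $E$ acts nontrivially. By (a), the vectors $E|\psi\rangle$ with $|E|\le k$ are orthonormal. The sum in $W''$ is therefore a projector, and
\begin{equation}
\tr\big[W''\cP(|\psi\rangle\langle\psi|)\big]\le2^{-k}\sum_Ew(E)+\sum_{E\in\cG_k}w(E)-1+\sum_{|E|>k}w(E).
\end{equation}
Since $\sum_ib_i\le\Theta\le1$, the three sums obey
\begin{equation}
\sum_Ew(E)=\prod_i(1+b_i)\le e,\qquad \sum_{E\in\cG_k}w(E)\le\Theta,\qquad
\sum_{|E|>k}w(E)\le\frac{\prod_i(1+2b_i)}{2^{k+1}}\le\frac{e^2}{2^{k+1}} .
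\end{equation}
The expectation value is thus at most $\Theta-1+(e+e^2/2)\,2^{-k}$. Because $e+e^2/2<7$, it is negative under the stated condition. \hfill$\square$

\end{document}
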